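# A sharp threshold between bi-sensitivity and randomness of the choices in Chebyshev systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\beta=p/q$, the sequence $x_n=\sin^2(\pi\theta\beta^n)$ chooses one of $q$ evolution rules at each step. Earlier numerical work suggested that these choices are both sensitive to the initial condition and distributed like throws of a fair die. We give strong forms of the two properties and prove that exactly one of them holds. If $p<q^2$, the choices separate almost every $\theta$ from all its neighbours, essentially at the Lyapunov time. If $p>q^2$, the whole infinite future of the choices converges in total variation to an independent uniform sequence, faster than any power of time.

## 1. Introduction

A deterministic orbit can carry its own sequence of decisions. The sequences
$$x_n=\sin^2(\pi\theta\beta^n),\qquad \beta=p/q,$$
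proposed as unpredictable signals in [2], are a simple example. Trujillo, Meyroneinc, Campos, Rendón and Sigalotti [1] identified them as orbits $x_{n+1}=f_{\omega_n}(x_n)$ of a system of $q$ maps, with choices $\omega_n$ encoded in $\theta$. On numerical grounds they modelled the choices by the uniform full shift. They called the dependence of both the states and the choices on $\theta$ *bi-sensitivity*.

Two questions follow. *Can arbitrarily close initial conditions make the same choices forever? Can an observer who sees infinitely many choices tell them from throws of a die?*

The metric theory of geometric progressions does not decide either question. Weyl's theorem [3] gives each word of length $k$ the frequency $q^{-k}$ for almost every $\theta$. Finer results include the law of the iterated logarithm [4] and shrinking-target laws [5]. These concern particular statistics of one orbit. The first question involves all neighbours of $\theta$ at once, and the second involves all measurable tests at once.

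We answer both questions for every non-integer rational $\beta>1$. The answer depends only on whether the entropy $\log q$ of the choices exceeds the Lyapunov exponent $\log\beta$. The same threshold, $p=q^2$, is conjectured for the generalized form of Mahler's Z-number problem [6, 7], which concerns the initial conditions that share the choices of $\theta=0$.

The closest work in method is that of two recent preprints on Bernoulli convolutions [10, 11]. There Shmerkin's theorem [8] bounds a sum over paths in terms of their length, and the length is then replaced by a cost. Proposition 3 below is a statement of this type. We claim no priority for that principle, and we prove in full the version needed here. Its application to the choices requires new estimates, because their law has no product formula and a real initial condition is not stationary.

Section 2 states the result. Section 3 proves the counting estimate. Sections 4 and 5 treat the two sides of the threshold, and Section 6 discusses the consequences.

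## 2. Preliminaries

### 2.1. Function systems and their choices

Throughout, $p>q\ge2$ are coprime, $\beta=p/q$ and $\lambda=1/\beta$. We write $\mathbb T=\mathbb R/\mathbb Z$, $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. Shannon entropy is denoted by $H$, and $C$ denotes constants that may change from line to line.

The maps of [1] are $f_\omega(x)=\sin^2(\beta(\arcsin\sqrt x+\omega\pi))$. We put $\omega_n(\theta)=c(\theta\beta^n)$, where $c$ is any one of
$$\lfloor y\rfloor,\qquad \lfloor y+\tfrac12\rfloor,\qquad \pm\lfloor y+\tfrac12\rfloor\pmod q.\tag{1}$$
In the third function the sign is negative exactly when $\{y\}\ge1/2$.

The second function is the one written in [1]. The third is the one for which $x_{n+1}=f_{\omega_n}(x_n)$ always holds, since it gives $\arcsin\sqrt{x_n}+\omega_n\pi\equiv\pm\pi\theta\beta^n$ modulo $q\pi$. These two coincide when $q=2$. Our results hold for all three.

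Each function in (1) is a *selector*: a right-continuous step function with $q$ values and least period $q$, such that $b\mapsto c(b+x)$ is injective on $\{0,\dots,q-1\}$ for every $x$.

For a word $u$ of length $n$, let $[u]$ be the set of $\theta$ whose choices begin with $u$. Adding $jq^k$ to $\theta$ preserves $\omega_0,\dots,\omega_{k-1}$ and adds $jp^k$ to $\theta\beta^k$. By induction, $[u]$ is $q^n$-periodic and
$$\text{for every }x\text{, exactly one }a\bmod q^n\text{ satisfies }a+x\in[u].\tag{2}$$

For a symbol $u$, define $b_u(x)\in\{0,\dots,q-1\}$ by $c(b_u(x)+x)=u$, and put
$$T_ux=\{\beta(b_u(x)+x)\},\qquad 0\le x<1 .$$
Then $\{\theta\beta^{n+1}\}=T_{\omega_n}\{\theta\beta^n\}$.

### 2.2. The dichotomy

Let $\nu$ be the law of an independent uniform sequence on $q$ symbols. Let $\tau(\theta,\theta')\le\infty$ be the first time at which $\theta$ and $\theta'$ make different choices. For a measure $\mu$ on sequences, let $\mu^{(N)}$ be obtained by keeping the first $N$ symbols and replacing all later ones by independent uniform symbols.

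**Theorem.** *Let $c$ be any of the functions (1).*

*(a) Suppose $p<q^2$. For almost every $\theta$ and every $\varepsilon>0$, as $\theta'\to\theta$ through all real values,*
$$\tau(\theta,\theta')=m+O(m^\varepsilon),\qquad m=\log_\beta\frac1{|\theta-\theta'|}.\tag{3}$$
*The set of all choice sequences has $\nu$-measure zero.*

*(b) Suppose $p>q^2$. Let $\theta$ be uniform in a bounded interval, and let $\mu$ be the law of $(\omega_n)_{n\ge0}$. Then $\mu\ll\nu$, and for every $A>0$,*
$$\|\mu-\mu^{(N)}\|_{\rm TV}=O(N^{-A}).\tag{4}$$
*The set of all choice sequences has $\nu$-measure one. Almost every $\theta$ is a limit of points $\theta'\ne\theta$ with $\tau(\theta,\theta')=\infty$.*

Coprimality excludes $p=q^2$.

### 2.3. Two external results

**Shmerkin's theorem** ([8], Theorem 1.11 and Lemma 1.7). *Let $d_i$ be independent with a common finitely supported law, whose atoms have mass at most $r<1$. Suppose there is $\delta>0$ such that, for all $N$, distinct words give values of $\sum_{i<N}d_ir^i$ at distance at least $\delta^N$. Then for every $\varepsilon>0$, the law of $\sum_{i\ge0}d_ir^i$ gives each interval $J$ of length at most one a mass at most $C_\varepsilon|J|^{1-\varepsilon}$.*

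**Evertse's theorem** ([9], Theorem 2, over $\mathbb Q$). *Let $\Sigma'\subset\Sigma$ be finite sets of places with $\infty\in\Sigma$. Fix $k$ and $\varepsilon>0$. All integers $x_1,\dots,x_k$ with no vanishing nonempty subsum satisfy*
$$\prod_i\prod_{v\in\Sigma}|x_i|_v\ \prod_{v\in\Sigma'}\frac{|x_1+\dots+x_k|_v}{\max_i|x_i|_v}\ \ge\ C^{-1}\big(\max_i|x_i|\big)^{-\varepsilon}.$$

## 3. Branching of paths with few jumps

In this section $\beta>2$.

### 3.1. Paths and weights

We use two kinds of paths $\xi=(\xi_0,\dots,\xi_n)$ of length $n$.

A *circle path* has $\xi_j\in\mathbb T$ and $q\xi_j=p\xi_{j-1}$. Let $r_j\in[-\frac12,\frac12)$ represent $\xi_j$. Such a path is determined by its two ends, because if both ends vanish then every term is killed by $p^n$ and by $q^n$. It therefore equals $(t\lambda^{n-j})_j$ for a unique *parameter* $t\in\mathbb R/p^n\mathbb Z$.

An *integer path* has $\xi_j\in\mathbb Z$ and $p\xi_{j-1}-q\xi_j\in(-p/2,p/2]$. These paths form a centred version of the rational-base tree of [12], and each is determined by $\xi_n$. Put $r_j=\lambda^{n-j}\xi_n-\xi_j$. Backward induction gives $|r_j|\le1/(2-2\lambda)<1$.

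In both cases $(r_j\bmod1)$ is a circle path, and
$$m_j=qr_j-pr_{j-1}$$
is an integer with $|m_j|<p$. For integer paths it equals $p\xi_{j-1}-q\xi_j$. The pair $(\xi_{j-1},m_j)$ determines $\xi_j$, and each step has at most $p$ possible outcomes.

We call $j$ a *jump* if $m_j\ne0$, and write $E=E(\xi)$ for the number of jumps. Let $\mathcal P_n$ be the set of paths of the given kind with $\xi_0=0\ne\xi_1$.

A *weight* is a Lipschitz function $w:\mathbb R/p^L\mathbb Z\to(0,1]$. Fix an offset $0\le s_*<L$, and consider the *blocks* $[s_*+iL,s_*+(i+1)L]$ contained in $[0,n]$. Let $t_i$ be the parameter of $(r_j\bmod1)$ on block $i$, and put
$$W(\xi)=\prod_i w(t_i).$$
Write $|t|$ for the distance from a parameter to $p^L\mathbb Z$. Since $r_j=\beta r_{j-1}$ when there is no jump,
$$|t_i|\le\lambda^{kL}\quad\text{if block }i\text{ and the next }k\text{ blocks have no jump.}\tag{5}$$
Summing geometric series gives $\sum_j|r_j|+\sum_i|t_i|^{1/2}\le CE$ on $\mathcal P_n$.

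Call $w$ *subcritical* if $\sum W(\xi)\le e^{o(N)}$ uniformly in $\xi_0$. Here the sum runs over paths of length $NL$ starting at $\xi_0$, with offset zero.

**Lemma 1.** *(i) A weight is subcritical for circle paths if*
$$\sum_{h\bmod p^L}\ \sup_{[h,h+2]}w\le\beta^L.$$

*(ii) A weight is subcritical for integer paths if $w(t)=\sum_{|d|<p^L/2}P_d\,e(dt/p^L)$, where $P$ is a probability vector with $\max P_d\le\lambda^L$.*

*Proof.* Let $d_i$ be independent, with a law $P$ on $p^L$ consecutive integers and $\max P_d\le\lambda^L$. Put
$$X_N=p^{-L}\sum_{i=1}^Nd_i\lambda^{(i-1)L}\in p^{-NL}\mathbb Z .$$
Distinct words give distinct values. Indeed, if $i$ is the last index where they differ, then $p^{iL}$ times the difference is nonzero modulo $p^L$. Shmerkin's theorem gives
$$\sup_x\mathbb P(|X_N-x|\le\lambda^{NL})\le\lambda^{NL}e^{o(N)}.\tag{6}$$

(i) Choose $P$ on $\{0,\dots,p^L-1\}$ so that $\sup_{[h,h+2]}w\le\beta^LP_d\le1$ whenever $d\equiv q^Lh\pmod{p^L}$.

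Given a path, lift $\xi_{NL}$ to $\varrho_N\in[0,1)$. Successively lift $\xi_{(i-1)L}$ to
$$\varrho_{i-1}=\lambda^L\varrho_i+d_i/p^L\in[0,2),\qquad 0\le d_i<p^L.$$
The block ending at $iL$ has parameter $h+\varrho_i$ with $q^Lh\equiv d_i$, since this parameter gives the correct two ends. Thus $W\le\beta^{NL}\prod P_{d_i}$.

There are two possibilities for $\varrho_0$. The data $(\varrho_0,d)$ determine the path, and $|X_N-\varrho_0|\le\lambda^{NL}$. Now apply (6).

(ii) Here $W(\xi)=F(\xi_{NL})$, where
$$F(t)=\prod_{i<N}w(t\lambda^{iL})=\mathbb E\,e(tX_N).$$
The possible endpoints lie in an interval of length $2\beta^{NL}$. Since $\log F$ is Lipschitz uniformly in $N$, the sum of $F$ over these endpoints is at most $C$ times its integral over the interval. Majorize the indicator of the interval by a Fejér kernel whose Fourier transform is supported in $[-\lambda^{NL},\lambda^{NL}]$ and bounded by $C\beta^{NL}$. Then apply (6). ∎

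### 3.2. Deep jumps

Let $\operatorname{ord}\xi_j\le\infty$ be the largest integer $D$ such that $\|\xi_j\|\le\lambda^D/2$ (circle paths) or $q^D\mid\xi_j$ (integer paths). It is nonnegative, and a step without a jump lowers it by one.

The *depth* of a jump $j$ is
$$D(j)=\min\{\operatorname{ord}\xi_{j-1},\ j-j^-,\ n-j+1\},\tag{7}$$
where $j^-$ is the previous jump, or $-\infty$ if there is none. On $\mathcal P_n$ we have $D(1)=n$.

**Lemma 2.** *For each $\varepsilon>0$ there is $R$ such that every $\xi\in\mathcal P_n$ satisfies*
$$\sum_{D(j)\ge R}\log D(j)\le\varepsilon E(\xi).$$
*In particular, $\min_{\mathcal P_n}E/\log n\to\infty$.*

*Proof.* Fix $0<\alpha<1$ with $p^{3\alpha}<2$. We claim that for fixed $M$ and large $\ell$, if $D(j)\ge\ell$, then the jumps in $[j,j+\ell)$ cannot be covered by at most $M$ disjoint subintervals of total length at most $\alpha\ell$.

Consider
$$y=\sum_{k<\ell}m_{j+k}\lambda^k=p(\lambda^\ell r_{j+\ell-1}-r_{j-1}).$$

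- For circle paths, $|y|\le p\lambda^\ell$ and $0<|m_j|<q$. A subsum containing $m_j$ is nonzero, as is seen by multiplying by $p^\ell$ and reducing modulo $q$. Take $\Sigma'=\{\infty\}$.
- For integer paths, $y=p(\xi_{j-1}-\lambda^\ell\xi_{j+\ell-1})$, so $q^\ell\mid p^\ell y$. Also $q\mid m_j$, while the other terms have total size at most $q/(2-2\lambda)<q$. Again a subsum containing $m_j$ is nonzero. Take $\Sigma'$ to be the primes dividing $q$.

Suppose a cover exists, with lengths $\ell_1,\ell_2,\dots$ from left to right. Group the terms of $p^\ell y$ accordingly into integers $x_i$. Each $x_i$ is a product of a power of $p$, a power of $q$, and an integer of size at most $2p^{\ell_i}$. In $x_1$ these powers are $p^{\ell-\ell_1+1}$ and $1$.

Delete vanishing subsums until none remains. The term $x_1$ survives, and in both cases
$$\prod_{v\in\Sigma'}|p^\ell y|_v/|x_1|_v\le Cp^{\ell_1}2^{-\ell}.$$
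Apply Evertse's theorem with exponent $\alpha$, taking $\Sigma$ to consist of $\infty$ and the primes dividing $pq$. It gives $p^{3\alpha\ell}2^{-\ell}\ge C^{-1}$, which fails for large $\ell$. This proves the claim.

Let $N_s$ count the dyadic intervals of length $2^s$ that contain a jump. Let $n_s$ count the jumps of depth at least $2^s$. The windows $[j,j+2^s)$ of these jumps are disjoint.

Fix $k$. For $s\ge s_0(k)$, the claim shows that the jumps in each window occupy more than $\alpha2^k$ dyadic intervals of length $2^{s-k}$. A window meets at most two dyadic intervals of length $2^s$, and each such interval meets at most two windows. Hence
$$N_{s-k}-N_s\ge\tfrac12n_s(\alpha2^{k-1}-1).$$
The left sides sum to at most $kE$. For large $k$ we obtain $\sum_{s\ge s_0}n_s\le\varepsilon E/2$. A jump of depth $D\ge R=4^{s_0}$ is counted at least $\frac12\log D$ times in this sum. ∎

### 3.3. Superposition

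Subcriticality allows a loss $e^{o(n)}$, which is too large when $E$ is much smaller than $n$. We remove it by adding many independent copies of a sparse path, in the spirit of the repeated convolutions in [13].

**Proposition 3.** *Let $w$ be subcritical for either kind of path. For every offset and all $\kappa,A>0$,*
$$\sum_{\xi\in\mathcal P_n}W(\xi)e^{-\kappa E(\xi)}=O(n^{-A}).$$

*Proof.* Fix $\varepsilon>0$, take $R$ large in Lemma 2, and consider the paths with exactly $E$ jumps.

*Step 1: records.* The *record* of a path has one entry for each jump, in order. The entry is blank if the depth is less than $R$. Otherwise it gives the depth and the first term of (7) that attains it. By Lemma 2, the number of records is at most
$$e^{2\varepsilon E}\Big(1+3\sum_{D\ge R}D^{-2}\Big)^E\le e^{3\varepsilon E}.$$

Let $\mathcal F$ be the family of paths with a given record. Call $j$ *active* for $\xi\in\mathcal F$ if some member of $\mathcal F$ agrees with $\xi$ before $j$ and jumps at $j$. Activity is determined by the past, and $m_j=0$ at inactive times.

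The time of a jump with a nonblank entry is determined by that entry and the path up to the previous jump. This accounts for at most $E$ active times of $\xi$. Every other active time is within distance less than $R$ of a jump of $\xi$ or of $n$, by (7). So $\xi$ has at most $3RE$ active times.

*Step 2: random windows.* Put $Z=\sum_{\mathcal F}W$ and give $\xi$ the law $W/Z$. Then
$$\log Z=H(\xi)+\mathbb E\log W .$$
Fix a small $\rho>0$, and then a large multiple $\ell$ of $L$. In Steps 2–4, constants may depend on $w$ and $R$, but not on $\rho,\ell,n,E$ or the record.

Let $\mathcal S$ be the set of starting points $s$ of blocks with $s+\ell\le n$. For $s\in\mathcal S$ put
$$\phi_s=H(\xi_{s+1},\dots,\xi_{s+\ell}\mid\xi_0,\dots,\xi_s)+\mathbb E\sum_{\text{blocks in }[s,s+\ell]}\log w(t_i).$$
Apart from $O(\ell)$ steps near the ends, every step and block lies in exactly $\ell/L$ windows. Therefore
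$$\sum_{s\in\mathcal S}\phi_s=\frac\ell L\big(\log Z+O(\ell)\big).\tag{8}$$

Take $K=\lceil\rho|\mathcal S|/E\rceil$ independent copies $\xi^{(a)}$ and independent uniform points $s_a\in\mathcal S$. Put
$$\sigma_j=\sum_{a=1}^K\xi^{(a)}_{s_a+j},\qquad0\le j\le\ell .$$
Note that $K(K-1)(E/|\mathcal S|)^2\le2\rho^2$ and $\mathbb E\sum_a|r^{(a)}_{s_a+j}|\le C$.

*Step 3: entropy.* Let $V_j$ be the number of copies active at step $j$ of their windows. Counting pairs gives $\mathbb E(V_j-1)_+\le C\rho^2$. Given the points $s_a$, all the pasts, and $\sigma_j$, at most $(V_j-1)_+$ individual steps remain to be specified. Thus the total conditional entropy of the $K$ windows is at most
$$H(\sigma\mid\sigma_0)+C\rho^2\ell.$$

For circle paths, $\tilde\sigma=\sigma$ is itself a path. For integer paths, let $\tilde\sigma$ be the path ending at $\sigma_\ell$. In that case $\sigma$ is determined by $\sigma_\ell$ and the integer carries $k_j$ defined by
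$$p\sigma_{j-1}-q\sigma_j-pk_j\in(-p/2,p/2].$$
They satisfy $|k_j|\le(V_j-1)_+$. Also $\mathbb E|\tilde\sigma_0-\sigma_0|\le C$, because $\lambda^\ell\xi_{s+\ell}-\xi_s=r_s-\lambda^\ell r_{s+\ell}$.

An integer variable of mean absolute value at most $x$ has entropy at most $Cx^{3/4}$, by comparison with a two-sided geometric law. In both cases, therefore,
$$H(\sigma\mid\sigma_0)\le H(\tilde\sigma\mid\tilde\sigma_0)+C\rho^{3/2}\ell+C .$$

*Step 4: weights.* Let $t^{(a)}$ be the parameters of the copies on one block of the window. The function $\log w$ is Lipschitz and nonpositive. Keeping only the copy with largest $|t^{(a)}|$ gives
$$\sum_a\log w(t^{(a)})\le\log w\Big(\sum_at^{(a)}\Big)+C\sum_{a<b}|t^{(a)}|^{1/2}|t^{(b)}|^{1/2}.$$
The last sum has mean at most $C\rho^2$.

For circle paths, $\sum_at^{(a)}$ is the parameter of $\tilde\sigma$ on this block. For integer paths it differs from that parameter by $\lambda^{\ell-j}\sum_ar^{(a)}_{s_a+\ell}$, where $j$ is the end of the block. These differences have bounded total expectation.

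Combining the estimates, and using Jensen's inequality and subcriticality,
$$\frac K{|\mathcal S|}\sum_s\phi_s\le H(\tilde\sigma\mid\tilde\sigma_0)+\mathbb E\log W(\tilde\sigma)+C\rho^{3/2}\ell+C\le C\rho^{3/2}\ell+o(\ell).$$
For large $\ell$, (8) now gives $\log Z\le C\rho^{1/2}E+C\ell$.

*Step 5: summation.* Choose $\rho$ with $C\rho^{1/2}\le\varepsilon$. The paths with $E$ jumps then have total weight $O(e^{4\varepsilon E})$, uniformly in $n$. Take $\varepsilon=\kappa/8$, sum over $E$, and use $\min E/\log n\to\infty$. ∎

## 4. Bi-sensitivity when $p<q^2$

### 4.1. Reductions

A bounded interval produces only $O(\beta^n)$ initial words of length $n$. Since $\beta<q$, the set of choice sequences is $\nu$-null.

By Borel–Cantelli, for almost every $\theta$ there is $\delta>0$ such that each $\theta\beta^j$ is at distance at least $\delta(j+1)^{-2}$ from the discontinuities of $c$. Hence $\tau\ge m-O(\log m)$.

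It remains to prove the upper bound in (3), which we do for any selector. By (2), the function
$$y\mapsto(c(y),\dots,c(y\beta^{k-1}))$$
is a selector for $p^k/q^k$. Its least period is $q^k$, because any period $t$ satisfies $t\beta^i\in q\mathbb Z$ for $i<k$. We may therefore assume $\beta\ge4$.

We also need the following bound, uniform over words $u$ of length $n$:
$$[u]\text{ consists of at most }\beta^ne^{o(n)}\text{ intervals per period.}\tag{9}$$
By (2), it suffices to count the branches of $T_{u_{n-1}}\cdots T_{u_0}$, cutting also where a function $b_{u_j}$ changes. Fix $k$, and let $\delta$ be smaller than the length of every branch of a $k$-fold composition. An interval of length at most $\delta$ meets at most two such branches. The two images split into at most $\beta^k+2$ intervals of length at most $\delta$. Iteration gives the bound $C_k(\beta^k+2)^{n/k}$, and (9) follows.

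### 4.2. The probability of agreement

Let $(z_j)_{0\le j\le n}$ be a circle path with uniform parameter. Given $z_j,\dots,z_n$, its parameter on $[j-k,j]$ is $h+\varrho$, where $\varrho$ is known and $h$ is uniform modulo $p^k$. Put $\bar c(z)=c(qz)$.

For an integer path $\xi$, let $\mathcal A(\xi)$ be the event that some real $y$ with $|y-\xi_n|\le\frac12$ satisfies
$$\bar c(z_j+y\lambda^{n-j})=\bar c(z_j)\qquad(0\le j\le n).$$

**Lemma 4.** *For every $A>0$, $\ \sum_{\xi\in\mathcal P_n}\mathbb P(\mathcal A(\xi))=O(n^{-A})$.*

*Proof.* *Step 1: each jump gives a chance to disagree.* Call $j$ *marked* if $\|r_j\|\ge1/(2p)$. Since $|r_j|\le2/3$, every jump or its predecessor is marked.

The measure of $\{z:\bar c(z+t)\ne\bar c(z)\}$ is continuous in $t$ and positive for $t\ne0$. So for $\|t\|\ge1/(2p)$ there is an arc, of length bounded below, on which the two functions are constant and different.

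At time $j\le n-R$, the displacement $y\lambda^{n-j}$ is within $\lambda^R$ of $r_j$ modulo one. Thus, for a large fixed $R$, agreement at a marked time $j\le n-R$ has probability at most $1-p^{-R}$, conditionally on $z_{j+R},\dots,z_n$.

*Step 2: a positive definite majorant.* Fix an integer $M$ with $q^{1-2/M}>\beta$. Let $g$ be large, $L=Mg$ and $L'=L-2g$. In the rest of this proof, $o(1)$ refers to $g\to\infty$.

For a word $u$ of length $L'$, the set $U_u=q^{-1}\beta^{L-g}[u]$ is $p^{L-g}$-periodic and has density $q^{-L'}$. By (9), its components have mean length at least $\beta^ge^{-o(g)}$. Its $(g+2)$-neighbourhood therefore has density $(1+o(1))q^{-L'}$.

Convolve the indicator of this neighbourhood with a fixed Fejér kernel of mass one and spectrum in $[-\frac14,\frac14]$. Divide by the mass of the kernel on $[-g,g]$. The resulting function $\psi_u$ satisfies $0\le\psi_u\le1+o(1)$. It is at least $1$ within distance $2$ of $U_u$, and its mean is $(1+o(1))q^{-L'}$. Put
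$$\Psi(t)=q^{-L'}+\sum_u\operatorname{mean}_x\ \psi_u(x)\psi_u(x+\lambda^gt).$$

The function $\Psi$ is positive and $p^L$-periodic, with spectrum in $[-\frac14,\frac14]$ and nonnegative Fourier coefficients. We have $1\le\Psi(0)\le1+o(1)$. Each coefficient is at most the mean of $\Psi$, which is at most $3q^{-L'}\le\lambda^L$. By Lemma 1(ii), $w=\Psi/\Psi(0)$ is subcritical.

Consider a block $[s,s+L]$ on which $\xi$ has parameter $t$. Condition on $z_{s+L-g},\dots,z_n$, and let $h+\varrho$ be the parameter of $z$ on $[s,s+L-g]$. Agreement on $[s,s+L')$ implies that, for some $u$, both $\psi_u(x)$ and $\psi_u(x+\lambda^gt)$ are at least $1$ for all $x\in[h+\varrho,h+\varrho+1]$. Its conditional probability is therefore at most $\min(1,\Psi(t))$.

*Step 3: combining the bounds.* Average over the $L$ offsets, with $g\ge2R$. For one of them, at least $E/(4M)-O(L)$ marked times $j$ have $[j,j+R]$ inside the final part $[s+L-g,s+L]$ of a block. Keep a maximal $R$-separated set of these times.

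Now expose $z$ backwards in time. Use Step 1 in the final parts of the blocks and Step 2 in their initial parts. This gives
$$\mathbb P(\mathcal A(\xi))\le C_g\,e^{-2\kappa E}\prod_i\min(1,\Psi(t_i)),$$
with $\kappa>0$ independent of $g$.

Finally, $\min(1,\Psi)\le w\cdot\min(\Psi(0),1/w)$ and $w(t)\ge1-2|t|^2$. Use the factor $\Psi(0)$ for the $O(E)$ blocks that contain a jump, precede such a block, or come last. Use $1/w$ and (5) for the others. The product is then at most $W(\xi)e^{o(1)E}$. Fix $g$ large and apply Proposition 3 to each offset. ∎

### 4.3. Real initial conditions

Fix $0<\varepsilon<1/2$. Let $\mathcal B_{N,n}$ be the set of $\theta$ for which the circle path with parameter $\theta\beta^N/q$ lies in $\bigcup_{\xi\in\mathcal P_n}\mathcal A(\xi)$.

This set has period $qp^n\lambda^N$, which is less than one if $n\le\sqrt N$ and $N$ is large. By Lemma 4, its measure in a fixed interval is then $O(n^{-A})$. So almost every $\theta$ belongs to only finitely many $\mathcal B_{N,n}$ with $N^{\varepsilon/2}\le n\le\sqrt N$.

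Going backwards along an integer path strictly reduces any nonzero absolute value. Hence every nonzero integer $a$ is the endpoint of a path in some $\mathcal P_n$. The bounds on $r_0$ and $r_1$ give $\beta^{n-1}/3\le|a|\le\beta^n$.

Suppose that $\theta'$ agrees with $\theta$ through time $N=\lceil m+m^\varepsilon\rceil$. The nearest integer to $y=(\theta'-\theta)\beta^N/q$ is the endpoint of a path in $\mathcal P_n$ with $n=m^\varepsilon+O(1)$. Thus $\theta\in\mathcal B_{N,n}$, which is impossible for large $m$. Letting $\varepsilon$ tend to zero along a sequence proves part (a).

## 5. Statistics of the choices when $p>q^2$

Now $\beta>q\ge2$, and $c$ is one of the functions (1). We combine an averaged estimate with a weak decay estimate, following a principle of [14]. The symbol $\mathbb E_u$ denotes the uniform average over words.

### 5.1. Transfer operators

For a symbol $u$ and $t\in\mathbb T$, define
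$$\mathcal L_{u,t}f(y)=\lambda\sum_{T_ux=y}e\big(t(px-qy)\big)f(x)$$
on right-continuous functions of bounded variation on $[0,1)$.

On each interval $[\frac j{2p},\frac{j+1}{2p})$, the map $T_u$ is affine and the integer $px-qT_ux$ is constant. Let $\partial f$ be the sum of the inner limits of $|f|$ at the ends of these intervals. As in Lasota and Yorke [15],
$$\|\mathcal Lf\|_1\le\|f\|_1,\qquad\operatorname{var}\mathcal Lf\le\lambda(\operatorname{var}f+\partial f)\le2\lambda\operatorname{var}f+4q\|f\|_1.\tag{10}$$

Choose $B\ge2$ with $\gamma=2\lambda+4q/B<1$, and put $\|f\|_*=\max(\|f\|_1,\operatorname{var}f/B)$. Every $\mathcal L_{u,t}$ has norm at most one, and $\operatorname{var}\mathcal Lf/B\le\gamma\|f\|_*$.

For a circle path $\xi$, a word $u$ of length $n$, and a half-open interval $J\subset[0,1)$, put
$$\Phi_u(\xi)=\int_0^1\mathcal L_{u_{n-1},\xi_1}\cdots\mathcal L_{u_0,\xi_n}\mathbf 1_J .$$

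**Lemma 5.** *There is $\kappa>0$ such that $\mathbb E_u|\Phi_u(\xi)|^2\le Ce^{-\kappa E(\xi)}$, uniformly in $J$ and $\xi$.*

*Proof.* We claim that there are $R$ and $\kappa_0>0$ with the following property. Suppose $R$ successive twists are given, and the last one, $t$, satisfies $\|qt\|\ge1/(4p^2)$. Then for each $f$, some word of length $R$ multiplies $\|f\|_*$ by at most $1-\kappa_0$.

We may assume $\|f\|_*=1$ and $\|f\|_1\ge1/2$, and only the $L^1$ norm needs to be reduced. Since $|f|\le1+B$, the set $\{|f|\ge1/4\}$ has measure bounded below. In any partition into intervals, $f$ oscillates by more than $\zeta$ on at most $B/\zeta$ of them. So for $k=k(\zeta)$ there is an interval $[x_0,x_0+p^{-k})$, with $x_0\in p^{-k}\mathbb Z$, on which $f$ is within $\zeta$ of a constant of modulus at least $1/4$.

For $x\in p^{-i}\mathbb Z$ with $i\ge1$, some $b$ gives $\beta(b+x)\in p^{-(i-1)}\mathbb Z$. Hence a word of length $k$ sends $x_0$ to $0$. Extend it to length $R$ by repeating the symbol $c(0)$.

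For large $R$, the first $R-1$ maps send $[x_0,x_0+\lambda^{R-1}/2)$ affinely onto $[0,1/2)$, with constant phase. The last map identifies $x$ with $x+\lambda$ for $0\le x<\min(\lambda,\frac12-\lambda)$, and their phases differ by the factor $e(qt)$.

Let $U$ be the preimage of these pairs in the starting interval. The $L^1$ norm drops by at least
$$|U|\big(\tfrac14(1-|\cos\pi qt|)-2\zeta\big).$$
Taking $\zeta$ small proves the claim. With a uniform word, each such window therefore multiplies the conditional mean of $\|f\|_*^2$ by at most $1-\kappa_0q^{-R}$.

At a jump $j$, one of $\xi_{j-1},\xi_j$ has norm at least $1/(2p)$. Bézout's identity gives $\|\xi_i\|\le p(\|q\xi_i\|+\|q\xi_{i+1}\|)$. So there are at least $E/(3R)-2$ disjoint windows of the required kind. ∎

**Lemma 6.** *For every $A>0$, uniformly in $J$,*
$$\sum_{\xi\in\mathcal P_n}\mathbb E_u|\Phi_u(\xi)|^2=O(n^{-A}).$$

*Proof.* Define
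$$w_0(t)=\mathbb E_v\big\|\mathcal L_{v_{L-1},t\lambda^{L-1}}\cdots\mathcal L_{v_0,t}\big\|_*^2 .$$
The operators are nonzero and Lipschitz in $t$, so $w_0$ is a weight. Independence of the letters gives $\mathbb E_u|\Phi_u|^2\le\prod_iw_0(t_i)$. We show that
$$\sum_{h\bmod p^L}\ \sup_{[h,h+2]}w_0\le CL^4q^L.\tag{11}$$

Fix $v$. Let $\|f\|_*\le1$, and let $f_k$ be its image under the first $k$ operators. The phases telescope, so
$$|f_k(y)|=\lambda^k\Big|\sum_{x\in S}e(tpx)f(x)\Big|.$$
Here $S\subset\lambda^ky+p^{-k}\mathbb Z$ is the set of preimages of $y$. Applying the untwisted operators to $1$ gives $|S|\le C\beta^k$.

For $t\in[h,h+2]$, summation by parts gives
$$|f_k(y)|\le C\lambda^k\max_z\Big|\sum_{x\in S,\ x\le z}e(hpx)\Big|.\tag{12}$$
For $S'\subset S$, the mean over $h$ of $|\sum_{S'}e(hpx)|^2$ is at most $p|S'|$. Split each initial segment of $S$ into $O(L)$ dyadic pieces, as in the Rademacher–Menshov inequality. The right side of (12) then has mean square at most $CL^2\lambda^k$. The same argument applies to left limits.

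Iterating the first variation bound in (10) gives
$$\|f_L\|_*\le C\lambda^L+C\sum_{k=0}^L\lambda^{L-k}\partial f_k .$$
The bound (12) is independent of $f$ and of $t-h$, so (11) follows.

Since $q<\beta$, choose $0<\eta<1$ with $p^\eta q^{1-\eta}<\beta$. By Hölder's inequality and (11), $w=w_0^{1-\eta}$ satisfies Lemma 1(i) for large $L$. Lemma 5 now gives
$$\mathbb E_u|\Phi_u|^2\le CW(\xi)e^{-\eta\kappa E},$$
and Proposition 3 finishes the proof. ∎

### 5.2. Convergence in total variation

Let $u'$ denote $u$ without its last letter. For a bounded set $U$ put
$$\Delta_n(U)=\sum_{|u|=n}\Big|\,|U\cap[u]|-q^{-1}|U\cap[u']|\,\Big| .$$
This quantity is subadditive over disjoint unions. Changing $U$ by a set of measure $\delta$ changes it by at most $2\delta$.

We first average over integer translates. Put $F_u(a)=q^n|(a+J)\cap[u]|$. The characters of $\mathbb Z/q^n\mathbb Z$ are $a\mapsto e(-pa\xi_n)$, where $\xi$ runs over the circle paths with $\xi_0=0$.

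Write $\theta\beta^k=a_k+y_k$ with $a_k\in\mathbb Z$ and $0\le y_k<1$. Then $py_k-qy_{k+1}=qa_{k+1}-pa_k$, and telescoping gives
$$\sum_{k<n}(py_k-qy_{k+1})\,\xi_{n-k}=-pa_0\xi_n .$$
By (2), the Fourier coefficients of $F_u$ are therefore exactly the numbers $\Phi_u(\xi)$.

Averaging $F_u$ over translations by multiples of $q^{n-1}$ gives $F_{u'}$. This operation keeps precisely the coefficients with $\xi_1=0$. Parseval's identity, Cauchy–Schwarz and Lemma 6 yield
$$\operatorname{mean}_a\Delta_n(a+J)=\operatorname{mean}_a\mathbb E_u|F_u(a)-F_{u'}(a)|=O(n^{-A})$$
for every $A$, uniformly in $J$.

Round the ends of $J$ to a grid of mesh about $n^{-A}$. Apply the last estimate, with exponent $3A$, to each of the $O(n^{2A})$ grid intervals. This gives
$$\operatorname{mean}_a\sup_J\Delta_n(a+J)=O(n^{-A}).\tag{13}$$

Now let $I$ be any interval of length at most one. Put $\ell=\lfloor n/2\rfloor$ and $k=n-\ell$. If the first $k$ choices are constant on $U$, then $\Delta_n(U)=\lambda^k\Delta_\ell(\beta^kU)$.

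Cut $\beta^kI$ at the integers and at the images of the discontinuities of these $k$ choices. Each unit interval contains at most $k+1$ pieces. The unit intervals involved form a run of at most $\beta^k+2$ consecutive ones, while the period in (13) at length $\ell$ is $q^\ell\le\beta^k$. Consequently
$$\Delta_n(I)\le C(k+1)\operatorname{mean}_a\sup_J\Delta_\ell(a+J)=O(n^{-A})$$
for every $A$, uniformly in $I$.

Let $\mu_I$ be the image under $\omega$ of Lebesgue measure on $I$. The signed measure $\mu_I^{(n)}-\mu_I^{(n-1)}$ has total absolute mass $\Delta_n(I)$. So $\mu_I^{(n)}$ converges in total variation, and its limit agrees with $\mu_I$ on cylinders. This proves (4), after splitting a longer interval if necessary.

Since $\mu_I^{(N)}\le q^N\nu$, every measurable set $Y$ of sequences satisfies
$$\mu_I(Y)\le q^N\nu(Y)+CN^{-1},\qquad |I|\le1,\ N\ge1.\tag{14}$$
In particular $\mu\ll\nu$. Tails of choice sequences are themselves choice sequences, so (4) also shows that $\nu$-almost every sequence occurs.

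### 5.3. Coalescence of the choices

Fix an open interval $I$ with rational ends. Let $G$ be the set of its points whose choice sequence is shared by no other point of $I$. The set $I\setminus G$ is analytic, so $G$ is measurable. Suppose $|G|>0$, and replace $G$ by a compact subset of positive measure.

Cut $I$ into $O(\beta^k)$ intervals $J$ of length at most $\lambda^k$ on which the first $k$ choices are constant. For some $\delta>0$ independent of $k$, at least $\delta\beta^k$ of them satisfy $|G\cap J|\ge\delta\lambda^k$.

Apply (14) to $\beta^kJ$ with a large fixed $N$. For each such $J$ it gives
$$\nu(\omega(G\cap J))\ge\delta'q^{-k},$$
with $\delta'>0$ independent of $k$. These images are disjoint, so $\delta\delta'(\beta/q)^k\le1$ for every $k$. This contradicts $\beta>q$.

Hence $|G|=0$ for every such $I$, and part (b) is proved.

## 6. Concluding remarks

In their strong forms, bi-sensitivity and the fair-die model of [1] describe complementary regimes.

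Every rational $\beta\in(1,2)$ falls under part (a), including the examples $3/2$ and $4/3$ studied numerically in [1]. There the choices detect every sufficiently small perturbation of a typical initial condition. They also avoid almost every path of the full shift, so the assertion in [1] that all paths occur does not hold for these parameters.

For $\beta=5/2$ the situation is reversed. The choices fail to distinguish a typical initial condition from some arbitrarily close ones. On the other hand, every almost sure property of fair coin tossing holds for the parities of $\lfloor\theta(5/2)^n\rfloor$, for almost every $\theta$. After a transient of length $N$, no test on the entire remaining sequence has advantage more than $O(N^{-A})$.

The constants are ineffective because Evertse's theorem is. Part (a) is local and holds almost everywhere, so it does not decide Mahler's problem. Irrational $\beta$ is not treated here.
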